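# Repairing Multiple Erasures in Reed–Solomon Codes: Optimal Bandwidth and the Role of the Extension Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Reed–Solomon code of length $n$ over $\mathrm{GF}(q^t)$ with $q^{t-1}$ parities can repair one erasure from $n-1$ elements of $\mathrm{GF}(q)$. Dau, Duursma, Kiah, and Milenkovic repaired two erasures at about twice this cost. We show that for $q=2$ and almost all $t$, any fixed number of erasures can be repaired with $n+o(n)$ bits in total. At full length this is asymptotically optimal among linear schemes, and it is impossible if every helper sends a bounded number of bits. For all $q$ and $t$, we repair any $e\le n^{c/\log\log n}$ erasures with $O(\sqrt{\log e\log\log e})$ elements per helper, improving on $O(\log e)$. Finally, we prove that linear repair of $n^{\Omega(1)}$ erasures at full length needs superlinear bandwidth unless $t$ has a bounded prime factor.

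## I. Introduction

### A. Background

Suppose that the $n$ symbols of a codeword of an $[n,k]$ Reed–Solomon (RS) code over $F=\mathrm{GF}(q^t)$ are kept on different nodes. When some nodes fail, the surviving *helpers* send elements of $B=\mathrm{GF}(q)$, called *sub-symbols*, from which the lost symbols are rebuilt. The number sent by one helper is its *load*. The sum of the loads is the *repair bandwidth*.

Guruswami and Wootters [2] repaired one erasure with bandwidth $n-1$ whenever $n-k\ge q^{t-1}$. No linear scheme does better when $n=q^t$ and $n-k=q^{t-1}$ [3]. Under the same redundancy condition, Dau, Duursma, Kiah, and Milenkovic [1] repaired any two erasures with bandwidth $2(n-2)$, and certain triples with bandwidth $3(n-3)$. In their distributed schemes, each replacement node (RN) downloads $n-1$ sub-symbols. They asked for lower bounds, and for schemes that meet them for any number of erasures.

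Zhang and Zhang [5] removed the restriction on the triples. Mardia, Bartan, and Wootters [4] repaired $e$ erasures with load $O(\log e)$. For two erasures with $q=2$, these results leave a factor of two between the upper and lower bounds.

### B. Our Contribution

We give two repair schemes, which handle every erasure pattern of the stated size, and two lower bounds for linear schemes. Table I lists them for fixed $q$, $n=q^t$, and $n-k=n/q$.

| Setting | Earlier bound | This paper |
|---|---|---|
| $q=2$, fixed $e$, almost all $t$ | about $2n$ already for $e=2$ | $n+o(n)$, optimal (Theorem 1) |
| every $t$, $e\le n^{c/\log t}$ | $O(n\log e)$ | $O(n\sqrt{\log e\log\log e})$ (Theorem 2) |
| $e\ge2$, loads at most $\log_qt-\omega(1)$ | at least $n-1$ | at least $2k+n/q^2-o(n)$ (Theorem 3) |
| $t$ prime, $e=n^\theta$ | $\Omega(n)$ | $\Omega(n\log t/\log\log t)$ (Theorem 4) |

*Table I. Total repair bandwidth, in sub-symbols.*

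Theorem 1 asymptotically halves the two-erasure bandwidth of [1], without any extra redundancy. Its distributed version costs $n/e+o(n)$ bits per RN. A vanishing fraction of the helpers send their whole symbols, and Theorem 3 shows that some imbalance of this kind is necessary.

Theorem 2 needs no intermediate subfield and applies at every constant rate. One might hope to improve it to $O(n)$ for all $t$, with polynomially many erasures. Theorem 4 shows that this is false. We do not determine the two-erasure optimum for prime $t$, or for $q\ge3$ with unrestricted loads.

### C. Organization

Section II sets up linear repair. Section III gives the optimal binary scheme, and Section IV gives the scheme for arbitrary extension degrees. The lower bounds are proved in Section V. Section VI discusses open problems and related work.

## II. Linear Repair of Reed–Solomon Codes

### A. Definitions and Notation

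Let $p$ be the characteristic of $F$, and let $\mathrm{Tr}$ be the trace from $F$ to $B$. Unmarked logarithms are binary. For $T\subseteq F$, put $h_T(x)=\prod_{\alpha\in T}(x-\alpha)$.

For $A\subseteq F$ of size $n$, the code $\mathrm{RS}(A,k)$ consists of the vectors $(f(\alpha))_{\alpha\in A}$ with $f\in F[x]$ and $\deg f<k$. It has *full length* if $A=F$. Put $r=n-k$. The dual codewords are the vectors $(\lambda_\alpha\varphi(\alpha))_{\alpha\in A}$ with $\deg\varphi<r$, for fixed nonzero multipliers $\lambda_\alpha$. We call such a polynomial $\varphi$ a *check*.

The erased positions form a set $E\subseteq A$ of size $e$. A centralized scheme is *linear* if the helpers and the repair center apply $B$-linear maps. For a $B$-space $W$ of checks, write $W(\alpha)=\{\varphi(\alpha):\varphi\in W\}$.

### B. Repair Schemes and Spaces of Checks

The following correspondence is due to [2] for one erasure and to [4], [7] in general.

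**Lemma 1.**

(a) If evaluation on $E$ maps a $B$-space $W$ of checks onto $F^E$, then $E$ has a linear scheme with loads $\dim_BW(\alpha)$.

(b) Every linear scheme for $E$ gives such a space $W$, with $\dim_BW=et$ and with $\dim_BW(\alpha)$ at most the load of each helper $\alpha$.

*Proof.* Every check gives the repair equation
$$\sum_{\alpha\in E}\mathrm{Tr}\big(\varphi(\alpha)\lambda_\alpha f(\alpha)\big)=-\sum_{\alpha\in A\setminus E}\mathrm{Tr}\big(\varphi(\alpha)\lambda_\alpha f(\alpha)\big).$$
For (a), helper $\alpha$ sends $\mathrm{Tr}(v\lambda_\alpha f(\alpha))$ for $v$ in a basis of $W(\alpha)$. This determines the right side for every $\varphi\in W$, and hence every trace of the erased symbols.

For (b), each of the $et$ erased sub-symbols is a $B$-linear combination of downloaded traces. This gives $et$ vectors $\mu$ with $\mathrm{Tr}(\sum_\alpha\mu_\alpha f(\alpha))=0$ for all codewords. Since the code is $F$-linear, they are dual codewords. Let $W$ be the $B$-span of the corresponding checks. ∎

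It suffices to construct centralized schemes.

**Lemma 2.** A linear centralized scheme of bandwidth $\beta$ gives a one-round distributed scheme in which each RN downloads at most $\lceil\beta/e\rceil+(e-1)t$ sub-symbols.

*Proof.* In the Download Phase, divide the $\beta$ sub-symbols evenly among the RNs. By linearity, each erased symbol is a sum of $e$ elements of $F$, one computable at each RN. In the Collaboration Phase, each RN sends every other RN the summand it needs. ∎

## III. Repairing Multiple Erasures at the Cost of One

In this section $q=2$, $r\ge2^{t-1}$, and $t=\ell m$ with $\ell\ge3$ and $m\ge2$. Put $M=2^m$ and $K=\mathrm{GF}(M)$.

### A. General Idea

Let $H$ and $G$ be polynomials that map $F$ into $K$. The binary function $\mathrm{Tr}_{K/B}(HG)$ vanishes on the zeros of $H$, which make up about a fraction $1/M$ of the field. For suitable $H$ and $G$, its degree exceeds $2^{t-1}$ by less than the number of these zeros. Dividing them out therefore produces a check.

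We keep $H$ fixed and vary $G$. The helpers at the removed zeros send whole symbols, and every other helper sends one bit that serves all the checks.

### B. The Checks

Write every polynomial $\Phi$ as $x^{M^{\ell-1}}\Phi_1+\Phi_0$ with $\deg\Phi_0<M^{\ell-1}$. Given a *support* $D\subseteq\mathbb Z_\ell$, *roots* $\gamma_a\in F$ for $a\in D$, and a *coefficient* $\zeta\in F$, define the *trace product*
$$\Phi(x)=\sum_{s=0}^{\ell-1}\zeta^{M^s}\prod_{a\in D}(x-\gamma_a)^{M^{(a+s)\bmod\ell}}.$$
For $\alpha\in F$ we have $\Phi(\alpha)=\mathrm{Tr}_{F/K}\big(\zeta\prod_a(\alpha-\gamma_a)^{M^a}\big)$. Thus $\Phi$ maps $F$ into $K$ and vanishes at each $\gamma_a$. Every exponent of $\Phi$ is a sum of distinct powers $M^a$, with the indices $a$ in one cyclic shift of $D$.

**Lemma 3.** If $\alpha$ occurs at least twice among the $\gamma_a$, then $\Phi_1(\alpha)=0$. If it occurs exactly once, then $\zeta\mapsto\Phi_1(\alpha)$ is an additive permutation of $F$.

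*Proof.* We have
$$\Phi_1(x)=\sum_{a\in D}\zeta^{M^{\ell-1-a}}\prod_{a'\in D\setminus\{a\}}(x-\gamma_{a'})^{M^{(a'-a-1)\bmod\ell}}.$$
In the first case every term vanishes at $\alpha$. In the second, only the term with $\gamma_a=\alpha$ survives, and its product is nonzero. ∎

**Lemma 4.** Let $H,G\in F[x]$ map $F$ into $K$, and let $T\subseteq F$ be a nonempty set of zeros of $H$. Put
$$R_2=H_1G_1,\qquad R_1=H_1G_0+H_0G_1,\qquad R_0=H_0G_0.$$
Suppose that $\deg R_1,\deg R_2<2|T|/M$ and $\deg R_0<M^{\ell-1}$. Then there is a check $\varphi$ such that

(a) $h_T(\alpha)\varphi(\alpha)\in B$ for all $\alpha\in F$;

(b) $\varphi(\alpha)=R_2(\alpha)^{M/2}/h_T'(\alpha)$ for all $\alpha\in T$ with $G(\alpha)=0$.

*Proof.* Define
$$P=\sum_{j=0}^{m-1}(HG)^{2^j}+(x^{2^t}+x)R_2^{M/2}.$$
For $\alpha\in F$ we have $P(\alpha)=\mathrm{Tr}_{K/B}(H(\alpha)G(\alpha))$. Hence $\varphi=P/h_T$ is a polynomial, and it satisfies (a).

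Since $HG=x^{2M^{\ell-1}}R_2+x^{M^{\ell-1}}R_1+R_0$, the terms with $j\le m-2$ have degree less than
$$\frac M4\Big(2M^{\ell-1}+\frac{2|T|}M\Big)=2^{t-1}+\frac{|T|}2.$$
The term with $j=m-1$ and the last term add up to
$$xR_2^{M/2}+x^{2^{t-1}}R_1^{M/2}+R_0^{M/2},$$
which has degree less than $2^{t-1}+|T|$. So $\deg\varphi<2^{t-1}\le r$.

At a common zero $\alpha$ of $H$ and $G$, every $(HG)^{2^j}$ vanishes to order at least two. Therefore $P'(\alpha)=R_2(\alpha)^{M/2}$, which gives (b). ∎

### C. The Repair Scheme

**Theorem 1.** Let $q=2$, $n-k\ge2^{t-1}$, and $t=\ell m$ with $m\ge2$. Suppose that $e\ge2$ and $\ell\ge4e-2$, or that $e=2$ and $\ell\ge3$. Then any $e$ erasures of $\mathrm{RS}(A,k)$ can be repaired by a linear scheme whose total bandwidth is at most
$$n-e+\frac{t\,2^t}{2^m-1}\quad\text{bits}.$$

*Proof.* We choose $H$ and $T\supseteq E$ so that $H_1$ has no zero in $E$. For each $\alpha^*\in E$ and $\zeta\in F$, the polynomial $G$ will be a trace product with coefficient $\zeta$. Its roots are $\alpha^*$, taken once, and the other points of $E$, each taken twice.

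*Case 1: $\ell\ge4e-2$.* Let $H$ be a trace product with support $\{0,2,\dots,2e-2\}$, whose roots are the points of $E$. Choose its coefficient uniformly from $F\setminus\{0\}$. Each point outside $E$ is then a zero with probability $(M^{\ell-1}-1)/(M^\ell-1)$. The points of $E$ are always zeros, so the expected number of zeros is at least $M^{\ell-1}$.

Fix a coefficient that gives at least this many zeros, and let $T\supseteq E$ consist of $M^{\ell-1}$ of them. By Lemma 3, $H_1$ has no zero in $E$.

Give $G$ the support $\{0,2,\dots,4e-4\}$. Neither support contains two cyclically adjacent indices. Put $\sigma=1+M+\dots+M^{\ell-3}<M^{\ell-2}/3$. Then
$$\deg H_1,\deg G_1\le\sigma,\qquad\deg H_0,\deg G_0\le M^{\ell-2}+\sigma.$$
It follows that $\deg R_1,\deg R_2<2M^{\ell-2}=2|T|/M$ and $\deg R_0<M^{\ell-1}$.

*Case 2: $e=2$ and $\ell\ge3$.* Choose an affine map $cx+c'$ that sends the two erased points to distinct elements of norm one over $K$. Put
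$$H=\prod_{a=0}^{\ell-1}(cx+c')^{M^a}-1.$$
Its zero set $T$ contains $E$ and has size $(M^\ell-1)/(M-1)$. Also $H_1=c^{M^{\ell-1}}\prod_{a<\ell-1}(cx+c')^{M^a}$ has no zero in $T$. Give $G$ the support $\{0,1,2\}$. Each $R_i$ has degree at most
$$2(1+M+\dots+M^{\ell-2})=2(|T|-1)/M<M^{\ell-1}.$$

In both cases Lemma 4 applies. By Lemma 3, the resulting check vanishes on $E\setminus\{\alpha^*\}$, and its value at $\alpha^*$ runs through $F$ as $\zeta$ does. The $B$-span $W$ of all these checks therefore maps onto $F^E$. For $\alpha\notin T$ we have $W(\alpha)\subseteq h_T(\alpha)^{-1}B$. Lemma 1 gives bandwidth at most
$$n-e+(t-1)(|T|-e),$$
and $|T|\le2^t/(2^m-1)$. ∎

**Corollary 1.** Fix $e\ge2$. Put $\ell_0=3$ if $e=2$, and $\ell_0=4e-2$ otherwise. Let $t\to\infty$ through integers that are not a prime times an integer less than $\ell_0$. For the full-length RS code of rate $1/2$ over $\mathrm{GF}(2^t)$, the optimal linear repair bandwidth of every pattern of $e$ erasures is $n+o(n)$ bits.

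*Proof.* Multiply the prime factors of $t$ in nondecreasing order, and let $\ell$ be the first partial product that is at least $\ell_0$. By hypothesis the last factor has not been used, so $\ell<\ell_0\sqrt t$. Then $m>\sqrt t/\ell_0$, and Theorem 1 gives bandwidth $n+o(n)$. Conversely, a scheme for $E$ repairs each single point of $E$, so it needs $n-1$ bits by [3]. ∎

The excluded degrees have density zero. For two erasures they are the primes and their doubles.

**Example 1.** For the $[4096,2048]$ code over $\mathrm{GF}(2^{12})$, take $\ell=3$, so that $|T|=273$. Two erasures cost at most $4094+11\cdot271=7075$ bits, compared with $8188$ in [1]. For $t=24$ the bandwidth is about $1.09n$.

## IV. Repairing Multiple Erasures for Every Extension Degree

We now allow any $q$ and $t$, and assume only that $r\ge q^{t-w}$ for a fixed integer $w\ge1$.

**Theorem 2.** There are constants $c,C>0$, depending only on $q$ and $w$, with the following property. If $t\ge2$, $n-k\ge q^{t-w}$, and $4\le e\le q^{ct/\log t}$, then any $e$ erasures of $\mathrm{RS}(A,k)$ can be repaired by a linear scheme with all loads at most $C\sqrt{\log e\,\log\log e}$.

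### A. General Idea

Let $L(x)=\sum_{j<t}c_jx^{q^j}\in F[x]$ with $c_0=1$. Its *rank* is $\dim_BL(F)$. Modulo $x^{q^t}-x$, taking a $q$-th power shifts the base-$q$ digits of an exponent cyclically. Call a digit position $a\in[0,t)$ *free* if
$$(a+j)\bmod t<t-w\quad\text{whenever }c_j\ne0.$$
Applying $L$ to a polynomial whose exponents use only free digits gives a polynomial of low degree. The scheme of [4] uses an initial run of about $b$ free digits, where $b$ is the rank. We obtain $\Omega(b^2)$ free digits from a trinomial.

For a set $D$ of digits, let $\mathcal M_D$ be the $F$-span of the monomials $x^s$ with $s=\sum_{a\in D}s_aq^a$ and $0\le s_a<q$. Say that $D$ *interpolates* $E$ if evaluation maps $\mathcal M_D$ onto $F^E$.

**Lemma 5.** Suppose that digit $0$ is free, and that two disjoint sets $D_1,D_2$ of nonzero free digits each interpolate $E$. Then $E$ can be repaired with all loads at most the rank of $L$.

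*Proof.* For $\Lambda\in\mathcal M_D$, form $\Lambda^{[j]}$ by raising the coefficients to the power $q^j$ and shifting the digits of the exponents cyclically by $j$. Then $\Lambda^{[j]}(\alpha)=\Lambda(\alpha)^{q^j}$ on $F$.

Fix $\alpha^*\in E$ and $\zeta\in F$. Choose $\Lambda_i\in\mathcal M_{D_i}$ equal to $1$ at $\alpha^*$ and to $0$ on the rest of $E$. Put
$$P(x)=\sum_jc_j\zeta^{q^j}(x-\alpha^*)^{q^j}\Lambda_1^{[j]}(x)\Lambda_2^{[j]}(x).$$
When $c_j\ne0$, the three polynomial factors use disjoint digits, all below $t-w$. So $\deg P<q^{t-w}$.

For $\alpha\in F$ we have $P(\alpha)=L\big(\zeta(\alpha-\alpha^*)\Lambda_1(\alpha)\Lambda_2(\alpha)\big)\in L(F)$. Moreover, $P$ vanishes to order at least two on $E\setminus\{\alpha^*\}$, while $P(\alpha^*)=0$ and $P'(\alpha^*)=\zeta$. Apply Lemma 1 to the $B$-span of the checks $P/h_E$. ∎

### B. Free Digits From Trinomials

**Lemma 6.** Let $b$ be a power of $p$, let $1\le d<b$ with $p\nmid d$, and let $t\ge4b^2$. For some $z\in F$, the polynomial $f_z(y)=y^{q^b}-zy^{q^d}-y$ has all its roots in $F$.

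*Proof.* The equations $f_z(y_1)=\dots=f_z(y_b)=0$ define an affine curve over $B$ in the variables $z,y_1,\dots,y_b$. Since $f_z$ is monic and $\partial f_z/\partial y=-1$, the curve is smooth and finite over the $z$-line. Choose a $B$-basis of the roots of $f_z$ over the field $B(z)$, and let $\mathcal X$ be the corresponding $B$-irreducible component.

On $\mathcal X$, every nontrivial $B$-combination $y$ of the $y_i$ satisfies $y^{q^b-1}-zy^{q^d-1}=1$. Hence at every point of $\mathcal X$, the $y_i$ form a basis of the roots of $f_z$. It suffices to find an $F$-point of $\mathcal X$.

A closed point above $z=0$ has residue field $\mathrm{GF}(q^b)$, so its degree is a power of $p$. For $z=1$, note that $X^b-X^d-1$ has nonzero constant term and derivative $-dX^{d-1}$. It is therefore squarefree and divides $X^\nu-1$ for some $\nu$ prime to $p$. The roots of $f_1$ then lie in $\mathrm{GF}(q^\nu)$, so a closed point above $z=1$ has degree prime to $p$. The degree of the constant field of $\mathcal X$ divides both degrees. Thus $\mathcal X$ is geometrically irreducible.

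By Bézout's inequality, $\mathcal X$ has degree $\delta\le q^{b^2}$. Its genus is at most $(\delta-1)(\delta-2)/2$, and it has at most $\delta$ places at infinity. Since $q^{t/2}\ge\delta^2$, the Hasse–Weil bound gives
$$|\mathcal X(F)|\ge q^t+1-(\delta-1)(\delta-2)q^{t/2}-\delta>0.\qquad∎$$

Choose $d\in\{w+1,w+2\}$ with $p\nmid d$.

**Lemma 7.** Let $b\ge2d$ be a power of $p$, let $t\ge4b^2$, and put $R=b(\lfloor b/d\rfloor-1)$. There is an $L$ of rank at most $b$ for which digit $0$ is free and any $w+1$ consecutive digits in $[0,R)$ include a free one.

*Proof.* Take $f=f_z$ from Lemma 6. It divides $x^{q^t}-x$, so $L\circ f=x^{q^t}-x$ for some $L=\sum_{j\le t-b}c_jx^{q^j}\in F[x]$. The polynomial $x^{q^t}-x$ commutes with $f$ under composition. Cancelling $f$ gives $f\circ L=x^{q^t}-x$. So $L(F)$ consists of roots of $f$, and the rank is at most $b$.

Comparing coefficients gives $c_0=1$ and
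$$c_j^{q^b}=z\,c_{j+b-d}^{q^d}+c_{j+b}\qquad(0\le j<t-b).$$
By downward induction, $c_j\ne0$ implies $j=t-b-s$, where $s=ib-i'd$ for some $0\le i'\le i$. A digit $a<R$ that is not free must therefore lie in an interval $[b+s-w,\,b+s-1]$ for such an $s$, and then $s<R$.

If $i\ge\lfloor b/d\rfloor$, then $s\ge\lfloor b/d\rfloor(b-d)\ge R$. So $s<R$ forces $i'd\le b-d$, and distinct values of $s$ below $R$ differ by at least $d$. The intervals have length $w<d$, so no two of them overlap or are adjacent. None contains $0$. ∎

### C. Interpolation With Free Digits

For subspaces $U,V\subseteq F^E$, let $UV$ be the span of their pointwise products. Call $U$ *$\mu$-spread* if $\dim U|_T\ge|T|/\mu$ for every $T\subseteq E$. The next lemma uses the method of Petridis [13], whose linear form appears in [14]. We then iterate it as Lev, Muzychuk, and Pinchasi [15] do for sumsets.

**Lemma 8.** If $U$ is $\mu$-spread and $V^\kappa=F^E$, then $UV$ is $\mu^{1-1/\kappa}$-spread.

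*Proof.* Both hypotheses pass to restrictions. So it suffices to prove $\dim UV\ge|E|/\mu^{1-1/\kappa}$, which we do by induction on $|E|$.

Choose a nonempty $T$ that minimizes $\dim U|_T/|T|$, and write the minimum as $1/\mu_1\ge1/\mu$. Let $U'$ be the subspace of $U$ vanishing on $T$. For $T'\subseteq E\setminus T$,
$$\dim U'|_{T'}=\dim U|_{T\cup T'}-\dim U|_T\ge|T'|/\mu_1.$$
By induction, $\dim U'V\ge|E\setminus T|/\mu^{1-1/\kappa}$. Since $U'V$ vanishes on $T$, it remains to bound $\dim(UV)|_T$.

Restrict all spaces to $T$. Choose a nonzero subspace $X\subseteq U$ that minimizes $\lambda=\dim XV/\dim X$. We claim that $\dim XVC\le\lambda\dim XC$ for every subspace $C$.

To see this, add a vector $c$ to $C$ and put $X_0=\{\xi\in X:\xi c\in XC\}$. The dimension of $XC$ grows by $\dim X-\dim X_0$. That of $XVC$ grows by at most
$$\dim XV-\dim X_0V\le\lambda(\dim X-\dim X_0).$$
The claim follows by induction on $\dim C$.

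Let $T_X$ be the support of $X$. The claim gives $|T_X|=\dim XV^\kappa\le\lambda^\kappa\dim X$. On the other hand,
$$\dim X\le\dim U|_T-\dim U|_{T\setminus T_X}\le|T_X|/\mu_1.$$
Hence $\lambda\ge\mu_1^{1/\kappa}$, and $\dim(UV)|_T\ge\lambda|T|/\mu_1\ge|T|/\mu^{1-1/\kappa}$. ∎

*Proof of Theorem 2.* Put
$$u=\lceil\log_qe\rceil,\qquad\kappa=\frac{q^{w+1}-1}{q-1},\qquad s=\lfloor\kappa\ln\log e\rfloor+1.$$
Let $b\ge2d$ be the least power of $p$ for which $R=b(\lfloor b/d\rfloor-1)$ exceeds $4s(u+w)$. Then $b=O(\sqrt{\log e\log\log e})$, and $4b^2\le t$ if $c$ is small enough. Take $L$ from Lemma 7, and choose $4s$ disjoint intervals of $u+w$ digits in $[1,R)$.

Let $D$ be the set of free digits in one interval, let $a=\min D$, and let $V=\mathcal M_D|_E$. Every digit in $[a,a+u)$ is at most $w$ above a member of $D$. So every multiple of $q^a$ below $q^{a+u}$ can be written as $\sum_{a'\in D}s_{a'}q^{a'}$ with $0\le s_{a'}\le\kappa(q-1)$. Thus $V^\kappa$ contains $(x^{q^a})^i$ for all $i<e$. Since $x^{q^a}$ is injective on $E$, we get $V^\kappa=F^E$.

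The constants form an $e$-spread space. By Lemma 8, the product of the spaces $V$ from any $s$ intervals is $\mu$-spread, where $\log\mu=(1-1/\kappa)^s\log e<1$.

Two such products $U_1,U_2$ satisfy $U_1U_2=F^E$. Otherwise some nonzero vector $y$, with support $T$, is orthogonal to $U_1U_2$. Then $U_1|_T$ and $yU_2|_T$ are orthogonal subspaces of $F^T$, each of dimension greater than $|T|/2$. This is impossible.

The free digits of any $2s$ intervals therefore interpolate $E$, and Lemma 5 completes the proof. ∎

For comparison with Section V, we record what Lemma 5 gives when $F$ has a small subfield.

**Remark 1.** Let $n=q^t$ and $w=1$, and let $\ell\ge2$ divide $t$. Then all but a fraction $q^5e^5/n$ of the patterns of size $e$ can be repaired with loads at most $\ell$.

Indeed, we may assume $q^5e^5<n$. Let $L$ be the trace onto $\mathrm{GF}(q^\ell)$, whose free digits are the $a\not\equiv-1\pmod\ell$. With $u=\lceil\log_qe\rceil$, choose disjoint sets $D_1,D_2\subseteq[1,4u]$ of $u$ free digits each. Draw the points of $E$ one at a time. At each step, some nonzero $\Lambda_1\in\mathcal M_{D_1}$ and $\Lambda_2\in\mathcal M_{D_2}$ vanish on the earlier points. Both evaluation ranks increase unless the new point is a root of $\Lambda_1\Lambda_2$. This product has degree less than $q^{4u+1}\le q^5e^4$.

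## V. Lower Bounds on the Repair Bandwidth

In this section $q$ is fixed, $A=F$, $n=q^t$, and $r\le n/q$.

### A. General Idea

We multiply the checks of a scheme by polynomials of degree less than $q^i$. This produces a space whose dimension never exceeds the bandwidth. We show that the dimension is multiplied by nearly $q$ each time $i$ increases. The original space of checks must therefore be small.

A *Moore sequence of order $b$* is a sequence $y_j=\sum_{\nu=1}^bu_\nu v_\nu^{q^j}$, indexed by $j\in\mathbb Z_t$, where $u_\nu\in F$ and the $v_\nu\in F$ are independent over $B$. If $\gcd(d,t)=1$, then $x\mapsto x^{q^d}$ has fixed field $B$, so the Moore matrix $(v_\nu^{q^{j+id}})_{0\le i<b,\,1\le\nu\le b}$ is nonsingular. This gives the following fact.

**(M)** A nonzero Moore sequence of order at most $m$ cannot vanish on $m$ consecutive terms of a progression whose difference is prime to $t$.

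Fix a linear scheme of bandwidth $\beta$. Let $\varphi_1,\dots,\varphi_N$, with $N=et$, be a basis of the space $W$ from Lemma 1(b). Put $b_\alpha=\dim_BW(\alpha)$. Given $m\ge1$, let $S$ be the set of helpers with $b_\alpha\le m$, and let $T=F\setminus S$. We assume that $|S|\ge r$, which will hold in each application.

To $g\in F[x]^N$ associate the array
$$Y_j(\alpha)=\sum_{\nu=1}^Ng_\nu(\alpha)\varphi_\nu(\alpha)^{q^j}\qquad(j\in\mathbb Z_t,\ \alpha\in S).$$
For $J\subseteq\mathbb Z_t$, let $C_i(J)$ be the $F$-space of arrays that arise with all $\deg g_\nu<q^i$ and whose rows in $J$ vanish. Write $c_i(J)$ for its dimension.

Column $\alpha$ of an array is a Moore sequence built on a basis of $W(\alpha)$. Row $0$ of an array in $C_i(J)$ is given by a polynomial of degree less than $r+q^i$. Moreover,
$$c_i(J)\le\sum_{\alpha\in S}b_\alpha,\qquad c_0(\varnothing)=N.\tag{1}$$
For the equality, a constant vector $g$ with zero array is orthogonal to every vector $(\mathrm{Tr}(\xi\varphi_\nu(\alpha)))_\nu$ with $\xi\in F$ and $\alpha\in S$. These vectors span $B^N$, because no nonzero check vanishes on $S$.

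**Lemma 9.** Put $J'=J\cup\{0\}$.

(a) We have
$$q\,c_i(J)\le c_{i+1}(J+1)+q\,c_i(J')+\max\{0,\ qr+q^{i+1}-|S|\}.$$

(b) Put $\rho=|T|+r+q^i-n/q$. If $a\ge1$ and $q^a(\rho+1)\le n$, then
$$c_i(J)\le q^{-1}c_{i+1}(J+1)+c_{i+1}(J'+1)+q^{1-a}c_{i+a}(J+a).$$

*Proof.* For arrays $Y^{(s)}\in C_i(J)$, $0\le s<q^a$, define
$$Z_{j+a}(\alpha)=\sum_s\alpha^s\,Y_j^{(s)}(\alpha)^{q^a}.$$
This array comes from $g=\sum_sx^s(g^{(s)})^{q^a}$, with powers taken coordinatewise. We obtain a semilinear map $\Theta_a:C_i(J)^{q^a}\to C_{i+a}(J+a)$.

Take a tuple in $\ker\Theta_1$, and represent its zeroth rows by polynomials $U_s$ of degree less than $r+q^i$. Then
$$\sum_{s<q}x^sU_s^q\quad\text{vanishes on }S.\tag{2}$$

(a) The polynomial in (2) has degree less than $qr+q^{i+1}$ and determines the $U_s$. So the possible tuples of zeroth rows form a space of dimension at most $\max\{0,qr+q^{i+1}-|S|\}$. Tuples whose zeroth rows all vanish lie in $C_i(J')^q$. Rank–nullity gives (a).

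(b) Multiply the polynomial in (2) by $h_T^q$. The product vanishes on $F$, so it equals $(x^n-x)R$ with $\deg R<q\rho$. Write $R=\sum_{s<q}x^sR_s^q$ and $xR=\sum_{s<q}x^s\tilde R_s^q$. Comparing exponents modulo $q$ gives
$$h_TU_s=x^{n/q}R_s-\tilde R_s,\qquad\deg R_s,\deg\tilde R_s\le\rho.\tag{3}$$
Let $\mathcal D\subseteq C_i(J)$ be the subspace of arrays whose zeroth row is given by a polynomial satisfying an identity of the form (3). We have shown that $\ker\Theta_1\subseteq\mathcal D^q$. Hence
$$c_i(J)\le q^{-1}c_{i+1}(J+1)+\dim\mathcal D.$$

Now apply $\Theta_a$ with its first $q^{a-1}$ arguments in $\mathcal D$ and the others zero. Suppose the image vanishes, and write the zeroth rows of the arguments as in (3). Then $h_T^{q^a}\sum_sx^sU_s^{q^a}$ vanishes on $F$. As a function on $F$, it equals
$$\sum_{s<q^{a-1}}\big(x^{s+q^{a-1}}R_s^{q^a}-x^s\tilde R_s^{q^a}\big).$$
This polynomial has degree less than $q^a(\rho+1)\le n$, so it is zero. Its $2q^{a-1}$ terms use distinct classes of exponents modulo $q^a$. Hence all $U_s$ vanish, and all the arguments lie in $C_i(J')$. Therefore
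$$q^{a-1}\big(\dim\mathcal D-c_i(J')\big)\le c_{i+a}(J+a).$$
Finally, $Y\mapsto\Theta_1(Y,0,\dots,0)$ is injective, so $c_i(J')\le c_{i+1}(J'+1)$. ∎

### B. Two Erasures

**Theorem 3.** Let $t\to\infty$, and consider a linear scheme for any pattern of $e$ erasures in a full-length RS code. Suppose that either

(i) $e\ge2$, $r\le n/q$, and every load is at most $m$, where $q^m=o(t)$; or

(ii) $e\ge1$ and $r\le(1-\eta)n/q$ for a fixed $\eta>0$, with no condition on the loads.

Then its bandwidth satisfies
$$\beta\ge\Big(2+\frac1{q^2-q}\Big)k-o(n).$$

*Proof.* We may assume $\beta\le3n$. By regarding extra erased nodes as helpers of load zero, we may take $e=2$ in case (i) and $e=1$ in case (ii). In case (i), $|S|=n-2$. In case (ii), take $m=\lceil\frac12\log_qt\rceil$, so that $|T|\le1+3n/m=o(n)$.

Let $n_1$ be the number of helpers with $b_\alpha\le1$. We first prove that
$$n_1\le r+o(n).\tag{4}$$
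Suppose that $n_1\ge r+q^{I+m}$ for an integer $I\ge0$. In particular $I\le t-m$.

Let $Y\in C_i(\{0\})$ with $i\le I$. By (M), its columns at these $n_1$ helpers vanish. For $0\le j<m$, the function $Y_{-j}^{q^j}$ is given by the polynomial $\sum_\nu g_\nu^{q^j}\varphi_\nu$, which has degree less than $n_1$. So $m$ consecutive rows vanish, and $Y=0$ by (M).

Thus $c_i(\{0\})=0$ for $i\le I$. Lemma 9(a) and (1) now give
$$N\le\frac{3n}{q^I}+\sum_{i<I}\frac{\max\{0,\ qr+q^{i+1}-|S|\}}{q^{i+1}}.$$
In case (i), $N=2t$ and the sum is at most $t+2$. In case (ii), $N=t$ and the sum is zero for large $t$. In both cases $q^I\le3n/(t-2)$. Taking $I$ maximal gives $n_1<r+3q^{m+1}n/(t-2)$. If no such $I$ exists, then $n_1<r+q^m$. This proves (4).

Next count the zeros of the members of $W$, as in [2]. We get
$$\sum_{\alpha\notin E}q^{N-b_\alpha}\le n+(q^N-1)(r-1),$$
and hence $\sum_{\alpha\notin E}q^{-b_\alpha}\le r$.

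Put $\gamma=\frac{q-1}q+\frac q{q-1}=2+\frac1{q^2-q}$. Every integer $b\ge0$ satisfies
$$b\ge\gamma-\frac{q-1}q\,\mathbf 1_{b\le1}-\frac q{q-1}\,q^{-b}.$$
Indeed, equality holds for $b=0,1,2$, and $\gamma<3$. Summing over the helpers and using (4) gives $\beta\ge\gamma(n-r)-o(n)$. ∎

**Remark 2.** For $r=n/q$, the bound in case (i) is $2k+n/q^2-o(n)$. When $q=2$ this is $5n/4-o(n)$, so Theorem 1 shows that the load condition cannot be dropped.

When $q\ge2e-1$, puncture the code to length $k+(2e-1)n/q^2$, keeping $E$. The scheme of [4, Theorem 2] has load $t-\lfloor\log_q\frac{r'+e-1}{2e-1}\rfloor$ for redundancy $r'$, which here is at most two. Its bandwidth is thus at most $2k+(4e-2)n/q^2$. For fixed $e$, Theorem 3(i) is therefore asymptotically tight up to a factor $1+O(q^{-2})$.

### C. Polynomially Many Erasures

Let $\ell$ now denote the least prime factor of $t$. When $\ell$ is large, Moore sequences of small order have few zeros. The proof combines random sampling with a count of zero patterns, in the spirit of [16], [17].

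**Lemma 10.** If $\ell\ge3$, a nonzero Moore sequence of order at most $m$ has at most $3mt\,\ell^{-1/m}\ln\ell$ zeros.

*Proof.* Let $y_j=\sum_\nu u_\nu v_\nu^{q^j}$ have zero set $Z\ne\varnothing$. Put $\mathbf v_j=(v_\nu^{q^j})_\nu$ and $\mathbf u_i=(u_\nu^{q^i})_\nu$. Then $\mathbf u_i\cdot\mathbf v_j=y_{j-i}^{q^i}$, which vanishes exactly when $j-i\in Z$.

For $0\le j<j'<\ell$, the difference $d=j'-j$ is prime to $t$. By (M), $Z$ splits into at least $|Z|/m$ maximal progressions of difference $d$. The last term of each gives an index $i$ with $\mathbf u_i\cdot\mathbf v_j=0\ne\mathbf u_i\cdot\mathbf v_{j'}$.

Choose $\kappa=\lceil2mt\ln\ell/|Z|\rceil$ indices $i$ independently and uniformly. A given pair $j,j'$ is separated by none of them with probability at most $\ell^{-2}$. So for some choice, $\mathbf v_0,\dots,\mathbf v_{\ell-1}$ have distinct zero patterns on the $\kappa$ chosen linear forms.

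A zero pattern is determined by a maximal independent subset of the vanishing forms, which has fewer than $m$ members. Hence $\ell\le\sum_{s<m}\kappa^s\le\kappa^m$. Since $\kappa\le3mt\ln\ell/|Z|$, the lemma follows. ∎

**Theorem 4.** For every $q$ and $\theta\in(0,1)$ there is a constant $c>0$ with the following property. Let $n=q^t$ and $n-k\le n/q$, and suppose that the least prime factor $\ell$ of $t$ is sufficiently large. Then every linear scheme for any pattern of at least $n^\theta$ erasures has bandwidth at least
$$c\,n\,\frac{\log\ell}{\log\log\ell}.$$

*Proof.* We may take $e=\lceil n^\theta\rceil$. Put $m=\lfloor\ln\ell/(3\ln\ln\ell)\rfloor$ and $z=t/\ln\ell$. By Lemma 10, $c_i(J)=0$ whenever $|J|>z$.

Let $\Psi(y)=\sum_{j\le y}\binom tjq^j$. By the entropy bound on binomial sums, there is an integer $a=a(q,\theta)\ge1$ with $\Psi(t/a)\le n^{\theta/3}$. We claim that $|T|>n/(4q^a)$.

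Suppose not. Put $I=t-a-1$ and $\sigma_i(J)=c_i(J)/q^i$. For $i<I$ we have $q^i\le n/(4q^a)$, so Lemma 9(b) applies and gives
$$\sigma_i(J)\le\sigma_{i+1}(J+1)+q\,\sigma_{i+1}(J'+1)+q\,\sigma_{i+a}(J+a).$$
Start from $\sigma_0(\varnothing)=N$ and expand until the index reaches or passes $I$. Throughout, $i<t$ and $J\subseteq\{1,\dots,i\}$, so each use of the second term increases $|J|$ by one.

A branch with a nonzero contribution therefore uses the second term at most $z$ times. It uses the third term at most $t/a$ times. The branch is determined by the indices at which these two terms are used. By (1), its final value of $\sigma$ is at most $mn/q^I=mq^{a+1}$. For large $\ell$ we obtain
$$N\le mq^{a+1}\Psi(z)\Psi(t/a)\le mq^{a+1}n^{2\theta/3}<n^\theta.$$
This contradicts $N=et$ and proves the claim. Thus at least $n/(4q^a)-e$ helpers have load greater than $m$. ∎

Together with Remark 1, this characterizes the degrees that allow bandwidth $O(n)$.

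**Corollary 2.** Fix $q$ and $0<\theta<1/5$, and consider full-length RS codes of rate $1-1/q$ along a sequence of degrees $t\to\infty$. Almost all patterns of $\lceil n^\theta\rceil$ erasures have linear schemes of bandwidth $O(n)$ if and only if the least prime factors of the degrees are bounded.

**Remark 3.** Suppose that $t$ is prime and $r\le(1-\eta)n/q$. If $|T|$ and $q^{i+1}$ are at most $\eta n/2$, the last term of Lemma 9(a) vanishes, so the expansion above holds without its third term. Taking $m=\lfloor\ln t/(5\ln\ln t)\rfloor$ and $z=t/\ln^3t$ gives $N=O(m\Psi(z))\le\exp(O(t/\ln^2t))$. The bound of Theorem 4 then holds already for $e=n^{\Omega(1/\log t)}$. In particular, for $w\ge2$ the load in Theorem 2 cannot be replaced by a constant.

## VI. Conclusions

### A. Open Problems

For binary repair at rate $1/2$ and almost every extension degree, a fixed number of erasures costs asymptotically no more than one. In general, the cost depends both on how the load may be distributed and on the factors of $t$. The following questions remain.

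- **(P1)** Can two erasures be repaired with $n+o(n)$ bits at rate $1/2$ when $t$ is prime?
- **(P2)** Does Theorem 3(i) hold without the load condition for $q\ge3$? Lemma 4 depends on squaring being the Frobenius map.
- **(P3)** What is the optimal load for prime $t$? Theorem 2 and Remark 3 leave a wide gap. We also do not know whether the factor $\log\log e$ is needed.
- **(P4)** Do Theorems 3 and 4 extend to nonlinear schemes?

### B. Related Works and Performance Comparison

The closest schemes are those of [1], [4], [5], [6]. The distributed schemes of [1], [5], [6] charge each RN the bandwidth of a single erasure. By Lemma 2, Theorems 1 and 2 charge each RN only $n/e+o(n)$ and $O(n\sqrt{\log e\log\log e}/e)$, respectively. The RNs then exchange whole symbols, which costs $O(et)$ per node and is included in these figures. The gain in Theorem 2 is asymptotic in $e$, and [4] remains preferable to it for small $e$.

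Subspace polynomials were introduced into repair in [3], and the division by $h_E$ comes from [4]. The link between digit patterns and checks with values in a fixed subspace goes back to Hattori, McEliece, and Solomon [9]. Lemma 9 gives dimension bounds when the subspace varies arbitrarily from one position to another.

Outside $T$, the checks of Section III lie, after scaling, in a binary alternant code of unexpectedly large dimension. Similar behavior is known for Goppa codes defined by traces and norms [18], [19].

Linearized trinomials that split in extensions of small degree are studied in [10], [11], and Galois groups of such families were studied by Abhyankar [12]. Lemma 6 avoids computing the group by using two points of coprime degrees.

With much larger $t$, suitably chosen RS codes attain the cut-set bound for several erasures [8]. The minimum extension degree needed for cut-set repair is studied in [20]. Those results do not apply to the logarithmic extension degrees considered here.
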